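\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\mathcal B}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kh}{\mathcal H}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\ky}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\def\contentsname{Summary}

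\title[Fragmented deformations of arbitrary length]{Fragmented deformations of arbitrary length and versal deformations of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a primitive multiple curve of multiplicity $n$, with reduced curve $C$ and conormal bundle $L$. Dr\'ezet proved that $Y$ deforms to $n$ disjoint smooth curves exactly when the ideal of $C$ is a trivial line bundle.

We find the criterion for any number $k\geq2$ of disjoint curves. It comes from explicit equations for the versal deformation of $Y$, valid whenever $\deg(L)=0$. They also give all the curves to which $Y$ deforms, the irreducible components of the base, and the cases in which the base is smooth or reduced.

For arbitrary $L$ we extend Dr\'ezet's criterion to deformations with $n$ intersecting components, and find the exact range of validity of this extension when $C$ is general. In full generality that problem contains the smoothability problem for Artin algebras.
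\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\C$. Following B\u anic\u a and Forster \cite{BF}, we call a projective Cohen--Macaulay curve $Y$ a \emph{primitive multiple curve} if $C=Y_{red}$ is smooth and connected and $Y$ is locally a subscheme of a smooth surface. Locally $Y$ is then the divisor $nC$, and $n$ is its \emph{multiplicity}. We fix such a curve with $n\geq2$. We write $g$ for the genus of $C$, $C_k$ for the subscheme defined by $\ki_C^k$, and $L=\ki_C/\ki_C^2$. The ideal $\ki_C$ is a line bundle on $C_{n-1}$ which restricts to $L$ on $C$.

We say that $Y$ \emph{deforms to} curves of a given kind if it is the special fiber of a flat projective family, over the germ of a smooth curve, whose other fibers are of that kind. This paper determines all the curves to which $Y$ deforms when $\deg(L)=0$, and then examines what remains true in other degrees.

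\subsection{Motivation}
Dr\'ezet \cite[4.1.1]{Dr2} calls a deformation of $Y$ to disjoint unions of $k$ smooth connected curves a \emph{general fragmented deformation of length $k$}. He solves the case $k=n$. Such a deformation exists if and only if $Y$ is \emph{simple}, that is, $\ki_C\simeq\ko_{C_{n-1}}$ \cite[4.7]{Dr2}. After a base change it is a family of smooth curves over an \emph{oblate star}, a plane curve germ with $n$ smooth branches \cite[5.6.2]{Dr2}.

Two questions are left open there. The first concerns the lengths $k<n$, and more generally the other deformations of a curve with $\deg(L)=0$. The second concerns \emph{maximal reducible deformations}, whose general fibers are nodal curves with $n$ smooth components (we ignore the monodromy of the components, which a base change removes). The problem of their existence is raised again in \cite[1.1]{Dr3}, where they are constructed for $n=2$ when $L^*$ has a section with simple zeros. For $n=2$, Gonz\'alez \cite{Go} constructs smoothings from smooth connected double covers of $C$ with trace zero module $L$.

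\subsection{Fragmented deformations of any length}
We prove the following, with no assumption on $L$ (theorem \ref{main}).

\smallskip
\emph{Let $k\geq2$. Then $Y$ deforms to disjoint unions of $k$ smooth connected curves if and only if $\ki_C$ has finite order $m$ in $\Pic(C_{n-1})$ and}
\[n=km\qquad\text{or}\qquad n=(k-1)m+1 .\]
\emph{If $\deg(L)=0$ this also holds for $k=1$, so $Y$ deforms to smooth connected curves if and only if $\ki_C$ has order exactly $n$.}
\smallskip

Each of these deformations is the quotient by $\bmu_m$ of a family of smooth curves over a plane curve germ (theorem \ref{stars}). The two theorems of Dr\'ezet quoted above are the case $m=1$.

\subsection{The versal deformation}\label{introV}
Suppose that $\deg(L)=0$, and let $m\leq\infty$ be the order of $L$. Write $n=qm+r$ with $0\leq r<m$ (so $q=0$ if $m=\infty$). A trivialization of $L^m$ identifies $H^1(L^j)$ with $H^1(L^{j+m})$. Let $V$ be the affine scheme of pairs of polynomials
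\[F=z^rP(z^m),\quad P\text{ monic of degree }q,\qquad\quad
\nu=\sum_{j=0}^{n-1}\nu_jz^j,\quad\nu_j\in H^1(C,L^{j-1}),\]
such that
\begin{equation}\label{eqV}
\nu\,\frac{\partial F}{\partial z}\ \equiv\ 0\pmod F .
\end{equation}
Our central result (theorem \ref{versal}) is that \emph{up to a smooth factor, the base of the versal deformation of $Y$ is the completion of $V$ at a point $(z^n,\nu)$.}

Let $u$ be the largest $k$ with $2\leq k\leq n$ such that $\ki_C/\ki_C^k$ has finite order in $\Pic(C_{k-1})$, and let $u=1$ if $m=\infty$. From \eqref{eqV} we obtain the following in terms of $g,n,m,u$ alone.
\begin{enumerate}
\item[--] We list the numerical types of all curves, reduced or not, to which $Y$ deforms (theorem \ref{types}). For $g\geq1$ each type gives one irreducible component of the base (theorem \ref{comp}).
\item[--] The base is singular if and only if $g\geq1$ and $m\leq u$. It is non-reduced if and only if $g\geq2$, $m\leq u$ and $m\nmid n$ (theorem \ref{sing}).
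\end{enumerate}

\subsection{Maximal reducible deformations}
Let $L$ be arbitrary, and let $\kh_Y$ be the local ring of the Hilbert scheme of $Y$ at the point $C$. It is an Artin algebra. When $\deg(L)=0$, $Y$ is simple if and only if $\dim_\C\kh_Y\geq n$. So Dr\'ezet's criterion has a natural extension to every degree:
\begin{equation}\label{crit}
Y\text{ has a maximal reducible deformation}\quad\Longleftrightarrow\quad\dim_\C\kh_Y\geq n .
\end{equation}
The implication from left to right always holds. Suppose that the Petri map of $L^*$ is injective, as it is when $h^0(L^*)\leq1$ or $C$ is general. We prove that \emph{\eqref{crit} holds for all $n$ and all $Y$ with these $C$ and $L$ if and only if $h^0(L^*)\leq2$ or $\deg(L^*)\geq g-1$} (theorem \ref{range}). This settles the existence problem over a general curve of genus at most $11$.

On the other hand, every local Artin algebra $B$ of dimension $n$ is $\kh_Y$ for a curve $Y$ of multiplicity $n$ which has a maximal reducible deformation if and only if $B$ is smoothable (theorem \ref{univ}). So a criterion valid for all $Y$ would have to decide which Artin algebras are smoothable. We do not give such a criterion. Nor do we decide \eqref{crit} when $h^0(L^*)=2$, $\deg(L^*)\leq g-2$ and the Petri map has a kernel.

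\subsection{Origin of the methods}
The description of $Y$ by gluing charts is due to Dr\'ezet \cite{Dr1}. Normalizing the gluing order by order in degree $0$ is Ueda's method \cite{Ue}, and for $m<\infty$ the integer $u-1$ is a truncated Ueda type. See \cite{LTT,Th} for normal forms of formal neighborhoods. The step specific to our problem is proposition \ref{rigid}: once the logarithm of the gluing is normalized, every deformation of $nC$ has an equation with constant coefficients. A related obstruction, for spectral structures on $C\times\spec(\C[z]/(z^2))$, appears in \cite{Ni}. Section \ref{secmax} uses Kuranishi's method. It is guided by the relation between the multiple points of a stable map germ and the deformations of its local algebra (cf.\ \cite{DG,KR}).

\subsection{Notation}
$A$ denotes a local Artin $\C$-algebra with residue field $\C$ and maximal ideal $\mm$. A bar denotes reduction modulo $\mm$. A \emph{small extension} is a surjection $A'\to A$ of such algebras with one-dimensional kernel $\C\epsilon$. We put $R=\C[[t]]$ and $\partial=\partial/\partial z$.

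\section{Preliminaries}

\subsection{Deformations over a power series ring}\label{formal}
Ample line bundles on $Y$ lift to every infinitesimal deformation, since $H^2(\ko_Y)=0$. By Grothendieck's existence theorem \cite[\S5]{EGA}, a compatible system of deformations over the rings $R/(t^p)$ comes from a flat projective $R$-scheme $\ky$. Compatible systems of closed subschemes or of finite covers are algebraic too. We call $\ky$ an \emph{$R$-deformation}, and its geometric generic fiber the \emph{general fiber}. We allow base changes $t\mapsto t^e$.

The properties of curves considered below are constructible in families. Hence $Y$ deforms to curves with one of these properties if and only if the general fiber of some $R$-deformation has it. In one direction we complete the base. In the other we descend $\ky$ to a finitely generated subalgebra of $R$. The property holds on a dense open subset of its spectrum, and we normalize a curve which meets this subset and passes through the special point.

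\begin{lemma}\label{degzero}
Let $\ky$ be an $R$-deformation of $Y$.

{\bf 1 --} If the general fiber is disconnected, then $\deg(L)=0$.

{\bf 2 --} {\rm(cf.\ \cite[3.2.3]{Dr2})} If the generic fiber has $n$ irreducible components, the closure of each has special fiber $C$.
\end{lemma}

\begin{proof}
At a point of $C$ the local ring of $\ky$ is $\ko/(f)$. Here $\ko$ is regular with parameters $x,y,t$, and $f\equiv y^n$ modulo $t$. The ring $\ko$ is factorial, and modulo $t$ each factor of $f$ is a unit times a power of $y$. This gives 2. It also shows that if the generic fiber is the disjoint union of two curves, their closures have special fibers $C_a$ and $C_b$, with $a,b>0$ and $a+b=n$. We have $\chi(\ko_{C_a})=a(1-g)+\binom a2\deg(L)$. So the equality $\chi(\ko_{C_n})=\chi(\ko_{C_a})+\chi(\ko_{C_b})$ gives $ab\deg(L)=0$.
\end{proof}

Let $\mathfrak M$ be the stack of all proper curves. It is algebraic and locally of finite type \cite{St}.

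\begin{lemma}\label{nodal}
If $Y$ deforms to reduced curves with $n$ irreducible components, all smooth, then it has a maximal reducible deformation.
\end{lemma}

\begin{proof}
Let $D$ be a nearby fiber. Its singularities are planar, by semicontinuity of the embedding dimension. As $D$ is a reduced local complete intersection curve, its analytic versal deformation maps smoothly to the product of those of its singular points (cf.\ \cite[\S1]{DM}). So there is a deformation of $D$ over a disc which replaces the equation $\prod f_i$ of each singular point, with smooth branches $f_i=0$, by $\prod(f_i-c_it)$. For general constants $c_i$ and small $t\neq0$, the fiber is nodal. The normalization of the total space is smooth over the disc, and its special fiber is the normalization of $D$. So it has $n$ connected components, each of which embeds in the total space over a smaller disc. Thus $D$, and therefore $Y$, lies in the closure in $\mathfrak M$ of the constructible set of nodal curves with $n$ smooth components.
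\end{proof}

\subsection{Construction with two charts}\label{charts}
Cover $C$ by two affine open subsets $U_0,U_1$ on which $L$ is trivial, and put $U=U_0\cap U_1$. For each $j\in\mathbb Z$ choose a complement $E_j$ of $H^0(C,L^j)$ in $H^0(U_0,L^j)$, and a subspace $W_j$ such that
\begin{equation}\label{split}
H^0(U,L^j)\ =\ E_j\oplus H^0(U_1,L^j)\oplus W_j .
\end{equation}
We identify $W_j$ with $H^1(C,L^j)$, and write $[a]$ for the projection of $a$ to $W_j$.

Let $U'$ be one of $U_0,U_1,U$. A series $\sum_{j\geq0}a_jz^j$ has \emph{weight $k$} if $a_j\in H^0(U',L^{j-k})\otimes A$ for all $j$. These series form a module $\kr_k(U',A)$, and $\kr=\bigoplus_{k\in\mathbb Z}\kr_k$ is a graded ring. If $\ell$ generates $L$ on $U'$, then
\[\kr_0(U',A)=(\ko_C(U')\otimes A)[[\ell z]],\qquad\kr=\kr_0[\ell,\ell^{-1}].\]
So $\kr_0$ is the ring of functions on the completion of the surface $L^*$ along its zero section. It is formally smooth over $A$.

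A \emph{transition} over $A$ is an $A$-automorphism $\phi$ of $\kr_0(U,A)$ such that $\bar\phi(f)-f=O(z^{j+1})$ whenever $f=O(z^j)$. A \emph{distinguished polynomial} of degree $e$ is a monic polynomial $F$, of degree and weight $e$, with $\bar F=z^e$. It defines an ideal $\langle F\rangle=F\kr_{-e}$ of $\kr_0$. By Weierstrass preparation, every ideal which lifts $\langle z^e\rangle$ and has $A$-flat quotient is of this form, for a unique $F$.

A \emph{$\phi$-divisor} of degree $e$ is a pair $(F_0,F_1)$ of distinguished polynomials of degree $e$, on $U_0$ and $U_1$, such that $\phi\langle F_1\rangle=\langle F_0\rangle$ on $U$. Gluing the rings $\kr_0(U_i,A)/\langle F_i\rangle$ by $\phi$ gives a flat $A$-scheme $Y(\phi;F_0,F_1)$. For $A=\C$ it is a primitive multiple curve of multiplicity $e$.

\begin{proposition}\label{lift}
{\bf 1 --} We have $Y\simeq Y(\bar\phi;z^n,z^n)$ for some transition $\bar\phi$ over $\C$.

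{\bf 2 --} Let $A'\to A$ be a small extension. Every flat lifting $\ky'$ of $\ky=Y(\phi;F_0,F_1)$ to $A'$ is isomorphic, as a lifting, to $Y(\phi';F'_0,F'_1)$ for some liftings $\phi',F'_0,F'_1$ of $\phi,F_0,F_1$.
\end{proposition}

\begin{proof}
Lift $\ko_C(U_i)$ and a generator of $L$ to $\ko_Y(U_i)$. This gives surjections $p_i:\kr_0(U_i,\C)\to\ko_Y(U_i)$ with kernel $\langle z^n\rangle$, which induce the identity on $\ko_C$ and on $L$. By formal smoothness there is a $\bar\phi$ with $p_0\bar\phi=p_1$ on $U$. It is a transition because $n\geq2$.

For 2, lift the surjections $p_i$ defining $\ky$ to $p_i':\kr_0(U_i,A')\to\ko_{\ky'}(U_i)$. These are surjective, and by flatness their kernels are ideals $\langle F'_i\rangle$, with $F'_i$ lifting $F_i$. The map
\[\kr_0(U,A')\longrightarrow\ko_{\ky'}(U)\times_{\ko_\ky(U)}\kr_0(U,A)\]
given by $p_0'$ and reduction is surjective with nilpotent kernel. We lift through it the map given by $p_1'$ and $\phi$. The result is a transition $\phi'$ which lifts $\phi$ and satisfies $p_0'\phi'=p_1'$.
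\end{proof}

\section{The versal deformation in degree zero}

In this section and the next two we suppose that $\deg(L)=0$, except in the statement of theorem \ref{main}. We use the notation of \ref{introV}.

\subsection{Normal transitions}
If $m<\infty$, fix a trivialization $\sigma$ of $L^m$, and choose the $W_j$ so that $W_{j+m}=\sigma W_j$. A series is \emph{constant} if its coefficients lie in the spaces $H^0(C,L^j)\otimes A$. It is \emph{normal} if they lie in the spaces $W_j\otimes A$. We omit the powers of $\sigma$, which are determined by the weight. Thus the constant distinguished polynomials of degree $n$ have the form $z^rP(z^m)$.

The product of a normal series and a constant series is normal. So are the quotient and the remainder of the division of a normal series by a constant distinguished polynomial.

We extend each transition $\phi$ to a graded automorphism of $\kr(U,A)$ as follows. Fix a generator $\ell$ of $L$ on $U$. If $m=\infty$, put $\phi(\ell)=\ell$. Otherwise write $\sigma=f\ell^m$ and put $\phi(\ell)=(f/\phi(f))^{1/m}\ell$, using the binomial series. The extension fixes the global sections of the powers of $L$, and is compatible with composition and base change. In every weight, $\bar\phi-\mathrm{id}$ raises the order in $z$.

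Let $\Fil^p$ be the ideal generated by the $\mm^iz^j$ with $2i+j\geq p$. Each $\kr_k$ is complete for this filtration. If $\nu\in\Fil^2\kr_1(U,A)$, the derivation $\nu\partial$ maps $\Fil^p$ to $\Fil^{p+1}$, so $\exp(\nu\partial)$ is defined. Adding $\eta\in\Fil^p$ to $\nu$, with $p\geq2$, adds $\eta$ to $\exp(\nu\partial)z$ modulo $\Fil^{p+1}$. Since $\phi(z)-z\in\Fil^2$, there is a unique $\nu(\phi)\in\Fil^2\kr_1(U,A)$ with $\phi(z)=\exp(\nu(\phi)\partial)z$. Consequently
\begin{equation}\label{exp}
\phi(F)=\exp(\nu(\phi)\partial)F\qquad\text{for every constant polynomial }F .
\end{equation}
We say that $\phi$ is \emph{normal} if $\nu(\phi)$ is.

\begin{lemma}\label{normal}
{\bf 1 --} In proposition \ref{lift} we can take $\bar\phi$ normal, and we can take $\phi'$ normal if $\phi$ is.

{\bf 2 --} Let $A'\to A$ be a small extension and $\phi$ a transition over $A$. Every lifting of $\nu(\phi)$ to $\kr_1(U,A')$ is $\nu(\phi')$ for some lifting $\phi'$ of $\phi$.
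\end{lemma}

\begin{proof}
For $\eta\in\kr_1(U,\C)$, adding $\epsilon\eta$ to $\nu$ adds $\epsilon T(\eta)$ to $\exp(\nu\partial)z$, where $T$ is linear. Since $\bar\nu=O(z^2)$, $T-\mathrm{id}$ raises the order in $z$. In particular $T$ is bijective.

Change the two charts by $\gamma_i:z\mapsto z+\epsilon a_iz^j$, where $a_i\in H^0(U_i,L^{j-1})$ and $\gamma_i$ fixes the coefficients. This replaces $\phi'$ by $\gamma_0^{-1}\phi'\gamma_1$. It adds a term
\[\epsilon\big((a_1-a_0)z^j+O(z^{j+1})\big)\]
to $\phi'(z)$, hence a term of the same form to $\nu(\phi')$. So we can make the coefficients of $z^0,z^1,\ldots$ in $\nu(\phi')$ normal one after the other, and the changes of charts converge. For $\bar\phi$ we argue in the same way, with $1$ in place of $\epsilon$ and $j\geq2$. This proves 1.

For 2, take any lifting $\phi'$, which exists by formal smoothness. Composing it on the right with $z\mapsto z+\epsilon\eta$ adds $\epsilon\bar\phi(\eta)$ to $\phi'(z)$, and $\bar\phi(\eta)$ is arbitrary.
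\end{proof}

We now fix a normal $\bar\phi$ defining $Y$, and put $\bar\nu=\nu(\bar\phi)$.

\begin{lemma}\label{ueda}
Suppose that $m<\infty$ and $2\leq k\leq n$. The order of $\ki_C/\ki_C^k$ in $\Pic(C_{k-1})$ is $m$ if $\bar\nu=O(z^k)$, and is infinite otherwise. Hence $u=\min(n,\ord_z\bar\nu)$.
\end{lemma}

\begin{proof}
Let $N>0$ be a multiple of $m$. The $N$-th tensor power of $\ki_C/\ki_C^k$ is generated on both charts by the constant monomial $z^N$ of weight $0$. Its transition function is $(\bar\phi(z)/z)^N$. If $\bar\nu=O(z^k)$, this function is $1$ on $C_{k-1}$.

Otherwise let $\bar\nu_jz^j$, with $2\leq j<k$, be the lowest term of $\bar\nu$. On $C_j$ the transition function is $1+N\bar\nu_jz^{j-1}$. The constant monomials of weight $0$ are global functions on $C_j$. They span $H^0(\ko_{C_{j-1}})$, since the lowest term of a global function is constant. So the units of $C_{j-1}$ lift to $C_j$, and $H^1(L^{j-1})\to\Pic(C_j)$ is injective. As $\bar\nu_j$ is a nonzero element of $W_{j-1}$, the $N$-th power is not trivial.
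\end{proof}

\subsection{Divisors of a normal transition}

\begin{proposition}\label{rigid}
Let $\phi$ be a normal transition over $A$, and $\nu=\nu(\phi)$. The $\phi$-divisors are exactly the pairs $(F,F)$, where $F$ is a constant distinguished polynomial dividing $\nu\,\partial F$.
\end{proposition}

\begin{proof}
Put $\delta=\nu\partial$. Suppose that $F$ is constant of degree $e$ and $\delta F=QF$. Then $\bar Q=e\bar\nu/z$, so $Q\in\Fil^1$. Define $Q_0=1$ and $Q_{k+1}=\delta Q_k+Q_kQ$. Then $Q_k\in\Fil^k$ and $\delta^kF=Q_kF$. By \eqref{exp}, $\phi(F)=vF$, where $v=\sum Q_k/k!$ is a unit. So $(F,F)$ is a $\phi$-divisor.

We prove the converse by induction on $\dim_\C A$. It is clear for $A=\C$. Let $(F_0,F_1)$ be a $\phi$-divisor of degree $e$, and $A\to A/\C\epsilon$ a small extension. By the induction hypothesis we can write
\[F_i=F+\epsilon h_i,\qquad\delta F=QF+\epsilon\theta .\]
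Here $F$ is constant and distinguished, and $h_0,h_1,\theta$ are polynomials over $\C$ of weight $e$ and degree less than $e$. The polynomial $\theta$ is normal, since $\epsilon\theta$ is the remainder of a normal series. By changing $F$ we can suppose that the coefficients of $h_0$ lie in the spaces $E_i$. We must show that $h_0=h_1=\theta=0$. Suppose not, and let $j<e$ be the least of their orders in $z$.

With $Q_k$ and $v$ defined as above, we have $\delta^kF=Q_kF+\epsilon\theta_k$, where
\[\theta_1=\theta,\qquad\theta_{k+1}=\bar Q_k\theta+\bar\nu\,\partial\theta_k .\]
Hence $\theta_k=O(z^{j+k-1})$. Moreover $\bar v=1+O(z)$ and $\bar\phi(h_1)=h_1+O(z^{j+1})$. It follows that
\[\phi(F_1)=vF_0+\epsilon\big(\theta+h_1-h_0+O(z^{j+1})\big).\]
The left side is divisible by $F_0$. As $\kr/(F_0)$ is $A$-flat, the series in parentheses is divisible by $z^e$. So the coefficient of $z^j$ in $\theta+h_1-h_0$ vanishes. Its three terms lie in the three summands of \eqref{split}, hence all vanish. This contradicts the choice of $j$.
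\end{proof}

\subsection{Equations of the base}
Let $\Def_Y$ be the deformation functor of $Y$, and $\Lambda_Y$ its hull \cite{Sc}. Let $y\in V$ be the point $(z^n,\bar\nu\bmod z^n)$.

\begin{theorem}\label{versal}
For some $N\geq0$, $Y$ has a versal formal deformation over $\widehat\ko_{V,y}[[s_1,\ldots,s_N]]$. In particular this ring is a power series ring over $\Lambda_Y$.
\end{theorem}

\begin{proof}
Let $\mathsf P(A)$ be the set of pairs $(\phi,F)$, where $\phi$ is a normal transition lifting $\bar\phi$ and $F$ is a constant distinguished polynomial of degree $n$ dividing $\nu(\phi)\partial F$. Let $\widehat V$ be the functor of $\widehat\ko_{V,y}$. We have morphisms
\begin{align*}
\alpha&:\mathsf P\to\Def_Y,&(\phi,F)&\mapsto Y(\phi;F,F),\\
\beta&:\mathsf P\to\widehat V,&(\phi,F)&\mapsto(F,\nu^\flat),
\end{align*}
where $\nu(\phi)=\nu^\flat+QF$ is the division by $F$.

The morphism $\alpha$ is smooth, by proposition \ref{lift}, lemma \ref{normal},~1 and proposition \ref{rigid}. The morphism $\beta$ is smooth too. Indeed, given a lifting of $(F,\nu^\flat)$, we lift $Q$ to any normal series and apply lemma \ref{normal},~2.

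The functor $\mathsf P$ commutes with fiber products. So its tangent space is a vector space, which maps linearly onto those of $\Def_Y$ and $\widehat V$. Choose a finite dimensional subspace $E$ which maps onto both. Put $N=\dim E-\dim T_yV$, and let $\mathsf H$ be the functor of $\widehat\ko_{V,y}[[s_1,\ldots,s_N]]$. Identify its tangent space with $E$, compatibly with the maps to $T_yV$. Since $\beta$ is smooth, the inclusion of $E$ extends order by order to a morphism $\mathsf H\to\mathsf P$ over $\widehat V$.

The composite $\mathsf H\to\Def_Y$ is surjective on tangent spaces. Let $\xi\in\mathsf H(A)$, and let $\ky'$ be a lifting of its image in $\Def_Y(A)$ to a small extension. Since $\alpha$ is smooth, the image of $\xi$ in $\mathsf P(A)$ lifts. So does its image in $\widehat V(A)$, and hence $\xi$ itself. The tangent space of $\Def_Y$ acts transitively on liftings, so we can correct the lifting of $\xi$ until it maps to $\ky'$. Thus $\mathsf H\to\Def_Y$ is smooth.
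\end{proof}

For example, let $n=2$ and $L=\ko_C$. Write $F=(z-c)^2-a$ and $\nu=b_0+b_1(z-c)$, with $b_0,b_1\in H^1(\ko_C)$. The equations are $b_0=0$ and $ab_1=0$. For $g\geq1$ there are two components: $a=0$ parametrizes double curves, and the general point of $b_1=0$ gives two disjoint curves.

\section{Fragmented deformations of arbitrary length}

\subsection{The curves to which $Y$ deforms}
A \emph{type} is a sequence of integers $\tau=(\lambda_0;\lambda_1,\ldots,\lambda_k)$ with $k\geq0$, $\lambda_0\geq0$, $\lambda_1\geq\cdots\geq\lambda_k\geq1$ and
\[n=\lambda_0+m(\lambda_1+\cdots+\lambda_k).\]
We require $\lambda_0=0$ if $m=1$. If $m=\infty$ the only type is $(n;\emptyset)$, with the convention $\infty\cdot0=0$. Put
\[\rho(\tau)=mk+\min(\lambda_0,1).\]

A curve \emph{has type $\tau$} if it is a disjoint union of primitive multiple curves of multiplicities $\lambda_0,\ldots,\lambda_k$, the first supported on a curve of genus $g$ and the others on curves of genus $m(g-1)+1$. The first is absent if $\lambda_0=0$, and multiplicity $1$ means a smooth connected curve. We attach to $\tau$ the polynomials
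\[F_\tau=z^{\lambda_0}\prod_{i=1}^k(z^m-w_i)^{\lambda_i},\qquad G_\tau=z^{\min(\lambda_0,1)}\prod_{i=1}^k(z^m-w_i),\]
of degrees $n$ and $\rho(\tau)$. We call the $w_i$ \emph{admissible} if they are distinct, and also nonzero when $m\geq2$. Over a field of characteristic $0$, and for admissible $w_i$, the condition $F_\tau\mid\nu\,\partial F_\tau$ is equivalent to $G_\tau\mid\nu$.

\begin{theorem}\label{types}
The general fiber of every deformation of $Y$ has a type $\tau$ with $\rho(\tau)\leq u$. Conversely, $Y$ deforms to curves of every such type.
\end{theorem}

\begin{proof}
Since $\alpha$ is smooth, an $R$-deformation $\ky$ is given by a compatible system $(\phi,F)$ of elements of the sets $\mathsf P(R/(t^p))$. In the limit $F$ and $\nu^\flat$ are polynomials over $R$. After a base change, $F=F_\tau$ for some type $\tau$ and admissible $w_i\in tR$. So $G_\tau$ divides $\nu^\flat$, and hence $\nu(\phi)$. Reducing modulo $t$ and using lemma \ref{ueda}, we get $\rho(\tau)\leq u$. (If $m=\infty$ both sides are $1$.)

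We show that the general fiber has type $\tau$. Put $G_i=z^m-w_i$ for $i\geq1$, and $G_0=z$, $w_0=0$ if $\lambda_0>0$. Each $G_i$ divides $\nu(\phi)$, so $(G_i,G_i)$ is a $\phi$-divisor. It defines a closed subscheme $\kd_i\subset\ky$, flat over $R$, whose special fiber is $C_m$ if $i\geq1$ and $C$ if $i=0$. Let $\kj_i$ be its ideal. The following facts can be read from the local equations on the formal completion, and so hold on $\ky$:
\begin{enumerate}
\item[--] $\prod\kj_i^{\lambda_i}=0$, and $w_i-w_j\in\kj_i+\kj_j$.
\item[--] $\kj_i^a/\kj_i^{a+1}$ is a line bundle on $\kd_i$ for $0\leq a<\lambda_i$.
\item[--] For $i\geq1$, the first Fitting ideal of $\Omega_{\kd_i/R}$ contains $w_i$, since in each chart it contains $(\ell z)^{m-1}$.
\end{enumerate}
The family $\kd_0$ is smooth. So the general fibers $D_i$ of the $\kd_i$ are smooth and disjoint, and along $D_i$ the general fiber of $\ky$ is primitive of multiplicity $\lambda_i$. Since $H^0(L^j)=0$ for $0<j<m$, we have $h^0(\ko_{C_m})=1$. Hence $D_i$ is connected for $i\geq1$, and its genus is $1-\chi(\ko_{C_m})=m(g-1)+1$.

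Conversely, suppose that $\rho=\rho(\tau)\leq u$. Then $z^\rho$ divides $\bar\nu$. Choose admissible $w_i\in tR$ and put $\nu=G_\tau\cdot\bar\nu/z^\rho$. This is a normal lifting of $\bar\nu$, and $F_\tau$ divides $\nu\,\partial F_\tau$. By lemma \ref{normal},~2 there is a compatible system of transitions with $\nu(\phi)=\nu$. By the previous paragraph, $(\phi,F_\tau)$ gives an $R$-deformation whose general fiber has type $\tau$.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be any primitive multiple curve of multiplicity $n\geq2$. Suppose that $k\geq2$, or that $k=1$ and $\deg(L)=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ deforms to disjoint unions of $k$ smooth connected curves.
\item[(ii)] $Y$ deforms to reduced curves with $k$ connected components.
\item[(iii)] $\ki_C$ has finite order $m$ in $\Pic(C_{n-1})$, and $n=km$ or $n=(k-1)m+1$.
\end{enumerate}
In this case $m$ is also the order of $L$. If $n=km$, all the components have genus $m(g-1)+1$. Otherwise $k-1$ of them have this genus, and the last has genus $g$.
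\end{theorem}

\begin{proof}
Each condition implies $\deg(L)=0$; for (i) and (ii) with $k\geq2$ this is lemma \ref{degzero}. A curve of type $\tau$ is reduced if and only if all $\lambda_i\leq1$, that is, $\rho(\tau)=n$. It is then smooth. Such a type with $k$ components exists if and only if $n=km$ or $n=(k-1)m+1$, where $m$ is the order of $L$. By theorem \ref{types} it occurs if and only if $u=n$. By lemma \ref{ueda} this means that $\ki_C$ has finite order, which is then $m$.
\end{proof}

\subsection{Equivariant stars}
Let $m<\infty$, and let $F=z^rP(z^m)\in R[z]$ be monic, without multiple roots, and congruent to $z^n$ modulo $t$. The group $\bmu_m$ of $m$-th roots of unity acts on the plane curve germ $\Sigma_F=\spec(R[z]/(F))$ by multiplying $z$. After a base change, $\Sigma_F$ is a formal oblate $n$-star.

\begin{theorem}\label{stars}
Let $\ky$ be an $R$-deformation of $Y$ with reduced general fiber. Then $\ky\simeq\widetilde\ky/\bmu_m$, where $\widetilde\ky\to\Sigma_F$ is a smooth projective $\bmu_m$-equivariant morphism, for some $F$ as above. Its closed fiber is the connected \'etale $\bmu_m$-cover $\widetilde C\to C$ defined by $L$.

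Conversely, let $\widetilde\ky\to\Sigma_F$ be an equivariant family of smooth connected projective curves, with $\bmu_m$ acting freely on $\widetilde\ky$. Then $\widetilde\ky/\bmu_m$ is an $R$-deformation of a primitive multiple curve of multiplicity $n$, with smooth general fiber.
\end{theorem}

\begin{proof}
Take $(\phi,F)$ as in the proof of theorem \ref{types}. Then $F$ has no multiple root, so it divides $\nu(\phi)$. Hence $\phi(z)\equiv z$ modulo $F$. Let $\widetilde U_i\subset\widetilde C$ be the inverse image of $U_i$. For $A=R/(t^p)$ we have
\[\kr(U_i,A)/(\sigma-1,F)\ =\ \ko_{\widetilde C}(\widetilde U_i)\otimes A[z]/(F).\]
This ring is graded by the weight modulo $m$, and its part of degree $0$ is $\kr_0(U_i,A)/\langle F\rangle$. The gluing by $\phi$ preserves the grading and is $A[z]/(F)$-linear. We obtain a $\bmu_m$-cover of the formal completion of $\ky$, smooth over that of $\Sigma_F$. It is algebraic by \ref{formal}.

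For the converse, the quotient map is \'etale. The general fiber of $\widetilde\ky$ over $R$ is smooth, and the special fiber is locally the product of a smooth curve and $\spec(\C[z]/(z^n))$.
\end{proof}

\section{Components and singularities of the base}

By theorem \ref{versal}, the minimal primes of $\Lambda_Y$ correspond to those of $\widehat\ko_{V,y}$. One of these rings is regular, or reduced, if and only if the other is.

\subsection{Irreducible components}

\begin{theorem}\label{comp}
Suppose that $g\geq1$. The irreducible components of $\spec(\Lambda_Y)$ correspond bijectively to the types $\tau$ with $\rho(\tau)\leq u$. The component of type $\tau$ has dimension $c-\rho(\tau)(g-1)$, with $c$ independent of $\tau$. In particular, if $Y$ is simple there is one component for each partition of $n$.
\end{theorem}

\begin{proof}
Put $\rho=\rho(\tau)$. Let $V_\tau$ be the affine space of tuples $(w_1,\ldots,w_k,Q)$, where $Q=\sum_{j=\rho}^{n-1}Q_jz^{j-\rho}$ and $Q_j\in H^1(L^{j-1})$. Map it to $V$ by $(F_\tau,QG_\tau)$. This morphism is finite, because the $w_i$ are roots of $P$ and $Q$ is the quotient of $\nu$ by the monic polynomial $G_\tau$. The images $Z_\tau$ cover $V$. The fiber over $y$ has one point if $\rho\leq u$, and is empty otherwise. In the first case the formal germ of $Z_\tau$ at $y$ is therefore irreducible.

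We have $h^1(L^j)=g$ if $L^j$ is trivial, and $h^1(L^j)=g-1$ otherwise. Exactly $k$ of the bundles $L^{-1},L^0,\ldots,L^{\rho-2}$ are trivial. Hence
\[\dim Z_\tau=k+\sum_{j=\rho}^{n-1}h^1(L^{j-1})=\sum_{j=0}^{n-1}h^1(L^{j-1})-\rho(g-1).\]
Suppose that $Z_\tau\subset Z_{\tau'}$ with $\tau\neq\tau'$. Then a general $F_\tau$ is obtained from $F_{\tau'}$ by making some roots coincide. So $\rho(\tau)<\rho(\tau')$, and the inclusion is strict. But the formula gives $\dim Z_\tau\geq\dim Z_{\tau'}$, a contradiction.
\end{proof}

\subsection{Smoothness and reducedness}
Consider finitely many polynomials $f_i(w)$ of degree at most $N$ with indeterminate coefficients, and a subset $I$ of the indices. Let $T(a,k,N)$ be the algebra generated by these coefficients and by $x_1,\ldots,x_a,y_1,\ldots,y_k$, with the relations
\[f_i(x_j)=0\quad(\text{all }i,j),\qquad\quad y_1\cdots y_k\,f_i(0)=0\quad(i\in I).\]

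\begin{lemma}\label{red}
The algebra $T=T(a,k,N)$ is reduced if $a\leq N$.
\end{lemma}

\begin{proof}
We use induction on $a$. For $a=0$ the relations are squarefree monomials. For $a\geq1$ we can write $f_i=(w-x_1)\tilde f_i$, and the remaining relations become
\[(x_j-x_1)\tilde f_i(x_j)=0\quad(j\geq2),\qquad\quad x_1y_1\cdots y_k\,\tilde f_i(0)=0\quad(i\in I).\]
For $K\subset\{2,\ldots,a\}$ put $d_K=\prod_{j\in K}(x_j-x_1)$. Let $T_K$ be the quotient of $T$ by the $x_j-x_1$ for $j\notin K$ and the $\tilde f_i(x_j)$ for $j\in K$. Then $T_K\simeq T(|K|,k+1,N-1)$, with $x_1$ in the role of $y_{k+1}$. So $T_K$ is reduced.

The points where $d_K\neq0$ are dense in $\spec(T_K)$. Indeed, at a point with $x_1\neq0$ we can move $x_1$ alone. At a point with $x_1=0$ we can translate the $\tilde f_i$ and the $x_j$, $j\in K$, simultaneously. So $d_K$ is not a zero divisor in $T_K$.

Expanding in the variables $x_j-x_1$, we write any $h\in T$ as $\sum_Kd_Kh_K$, where $h_K$ is a polynomial not involving the $x_j$ with $j\notin K\cup\{1\}$. If $h_K=0$ in $T_K$, then $d_Kh_K=0$ in $T$. So if $h\neq0$, there is a minimal $K$ such that $h_K\neq0$ in $T_K$. The image of $h$ in $T_K$ is then $d_Kh_K$, which is not nilpotent.
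\end{proof}

\begin{theorem}\label{sing}
{\bf 1 --} The ring $\Lambda_Y$ is regular if and only if $g=0$ or $u<m$.

{\bf 2 --} It is non-reduced if and only if $g\geq2$, $m\leq u$ and $m\nmid n$.
\end{theorem}

\begin{proof}
If $g=0$, then $m=1$, $\nu=0$, and $V$ is an affine space. If $m>n$, then $F=z^n$ and $V$ is the affine space $\nu_0=0$. So we suppose that $g\geq1$ and $m\leq n$.

Put $w=z^m$ and $P'=dP/dw$, so that $z\,\partial F=z^r(rP+mwP')$. In bases of the spaces $H^1(L^j)$, $\nu$ is a list of $h^1(L^{-1})$ polynomials $b(w)$, and of polynomials $z^ac(w)$ with $1\leq a<m$. For $z^ac$, equation \eqref{eqV} reads $P\mid wcP'$. For $b$ it reads $P\mid bP'$ if $r=0$.

\emph{The case $u<m$.} By lemma \ref{ueda}, one of the polynomials $c$ with $a=u$ has a constant term which does not vanish at $y$. So $c$ is invertible in $\ko_{V,y}[w]/(P)$, and $P$ divides $wP'$ over $\ko_{V,y}$. This forces $wP'=qP$, that is, $P=w^q$. Near $y$, $V$ is therefore the affine space $F=z^n$, $\nu_0=0$.

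\emph{The case $r=0$ or $g=1$.} We show that $V$ is reduced. If $r\neq0$, then $m\geq2$ and $g=1$, so there is no polynomial $b$. The equations involve only the remainders of $b$ and $c$ modulo $P$. Up to products with affine spaces, we can thus suppose that $\deg b\leq q$ and $\deg c<q$. Denote the polynomials $b$ and $wc$ by $f_i$, with $I$ indexing the second kind. Then $V$ is defined by $P\mid f_iP'$ for all $i$, where $\deg f_i\leq q$ and $f_i(0)=0$ for $i\in I$.

Let $S$ be the polynomial ring in the free coefficients of the $f_i$ and in $x_1,\ldots,x_q$, and put $P=\prod(w-x_j)$. Then $\ko(V)$ is a quotient of $S^{\mathfrak S_q}$. The residue pairing $(f,h)\mapsto\operatorname{Res}(fh\,dw/P)$ is perfect on polynomials modulo $P$, and $\operatorname{Res}(fP'dw/P)=\sum_jf(x_j)$. So the ideal of $V$ is generated by the sums
\[\sum_{j=1}^qx_j^ef_i(x_j),\qquad e\geq0 .\]
Let $J\subset S$ be the ideal generated by the $f_i(x_j)$. Averaging over $\mathfrak S_q$, and using $S^{\mathfrak S_{q-1}}=S^{\mathfrak S_q}[x_q]$, we see that the same sums generate $J^{\mathfrak S_q}$. Hence $\ko(V)$ is a subring of $S/J=T(q,0,q)$, which is reduced by lemma \ref{red}. So $\widehat\ko_{V,y}$ is reduced.

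\emph{The case $g\geq2$, $m\leq u$, $r\neq0$.} Here $z$ divides $F$, so $\nu_0$ vanishes at every closed point of $V$. We show that it does not vanish in $\widehat\ko_{V,y}$. Choose a nonzero $\xi\in H^1(L^{m-1})$, and let $\eta=(\bar\nu\bmod z^n)/z^m$, which is a polynomial since $m\leq u$. Over $A=\C[s,t]/(s^2,t^2)$ put
\[F=z^{n-m}(z^m-t),\qquad\nu=\Big(z^m-\frac mn\,t\Big)(\eta+s\xi).\]
Since $t^2=0$, we have $(z^m-\frac mnt)\,\partial F=nz^{m-1}F$. So $(F,\nu)$ is an $A$-point of $V$ centered at $y$. At this point $\nu_0=-\frac mnt\,(\eta(0)+s\xi)\neq0$. This completes the proof of 2.

It remains to show that $\Lambda_Y$ is not regular when $m\leq u$ and either $r=0$ or $g=1$. By theorem \ref{comp} it is enough to find a type with $2\leq\rho\leq u$, since there is always one with $\rho=1$. If $m=1$, take $(0;n-1,1)$. If $m\geq2$ and $r=0$, take $(0;q)$. If $r\neq0$ and $g=1$, then $m<n$ and $H^1(L^{m-1})=0$. So $u\geq m+1$ by lemma \ref{ueda}, and we take $(r;q)$.
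\end{proof}

\section{Maximal reducible deformations in arbitrary degree}\label{secmax}

Now $L$ is arbitrary. We put $d=\deg(L^*)$ and $h=h^0(L^*)$, and fix a transition $\bar\phi$ defining $Y$. Let $x_1,\ldots,x_h$ be linear coordinates on $H^0(L^*)$. A local algebra $B$ of dimension $n$ is \emph{smoothable} if $B=\kb/t\kb$ for a finite free $R$-algebra $\kb$ with $\kb[1/t]\simeq\C((t))^n$.

We consider the multiplication maps
\[\Psi_j:S^jH^0(L^*)\otimes H^0(\omega_C\otimes L)\longrightarrow H^0(\omega_C\otimes L^{1-j}),\qquad j\geq0 .\]
The map $\Psi_1$ is the Petri map of $L^*$. By Serre duality, $\Psi_j$ is injective if and only if every homogeneous polynomial map $H^0(L^*)\to H^1(L^*)$ of degree $j$ has the form $v\mapsto[av^j]$, with $a\in H^0(U,L^{j-1})$.

\subsection{Divisors of degree one}
Let $\phi$ be a transition over $A$. For $s\in H^0(U,L^*)\otimes\mm$, define $\phi_*s$ by $\phi\langle z-s\rangle=\langle z-\phi_*s\rangle$. For every ideal $J\subset\mm$ we have
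\begin{equation}\label{lin}
\phi_*(s+b)\equiv\phi_*s+b\pmod{\mm J}\qquad\text{if }b\in H^0(U,L^*)\otimes J .
\end{equation}
To see this, trivialize $L$ on $U$ and suppose that $\mm J=0$. We have $\phi(z-s)=f\cdot(z-\phi_*s)$ with $\bar f=1+O(z)$. So $\phi(z-s-b)=f\cdot(z-\phi_*s)-\bar\phi(b)$, which vanishes at $z=\phi_*s+b$.

Let $v\in H^0(L^*)\otimes\mm$. By \eqref{split}, \eqref{lin} and induction on $\dim_\C A$, there are unique elements $s_0\in v+E_{-1}\otimes\mm$ and $s_1\in H^0(U_1,L^*)\otimes\mm$ such that
\[\kappa_\phi(v):=s_0-\phi_*s_1\ \in\ W_{-1}\otimes\mm .\]
The construction commutes with base change, so $\kappa_\phi$ is a power series in $H^1(L^*)\otimes A[[x]]$. Its zeros correspond bijectively to the $\phi$-divisors $(z-s_0,z-s_1)$ of degree $1$. If $\phi$ is defined over $\C$, then $\phi_*s\equiv s$ and $s_0\equiv s_1\equiv v$ modulo $\mm^2$.

Put $\kh=\C[[x]]/(\kappa_{\bar\phi})$. The deformations of $C$ inside $Y$ are the $\bar\phi$-divisors of degree $1$ with $s_0^n=s_1^n=0$. So $\kh_Y$ is the quotient of $\kh$ by an ideal contained in $(x)^n$. In particular \emph{$\kh$ and $\kh_Y$ have the same quotients of dimension at most $n$.}

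When $\deg(L)=0$, proposition \ref{rigid} and lemma \ref{ueda} give $\kh_Y=\C[x]/(x^u)$ if $L$ is trivial, and $\kh_Y=\C$ otherwise. So in degree $0$, \eqref{crit} is Dr\'ezet's criterion.

\begin{lemma}\label{pert}
Let $\gamma$ be the transition $z\mapsto z+caz^j$ fixing the coefficients, where $a\in H^0(U,L^{j-1})$, $c\in A$, and $c\in\mm$ if $j\leq1$. Suppose that $\phi$ and $\gamma$ are defined over $\C$ modulo the annihilator of $c$. Then
\[\kappa_{\gamma\phi}(v)\equiv\kappa_\phi(v)+c\,[av^j]\pmod{c\,\mm^{j+1}}.\]
\end{lemma}

\begin{proof}
Let $s'=\gamma_*\phi_*s_1$. Then $s'+ca(s')^j=\phi_*s_1$, and $s'\equiv v$ modulo $\mm^2+\operatorname{Ann}(c)$. So $s_0-s'\equiv\kappa_\phi(v)+cav^j$ modulo $c\,\mm^{j+1}$. Decompose $cav^j=-b_0+b_1+c[av^j]$ according to \eqref{split}. By \eqref{lin} with $J=c\,\mm^j$, the pair attached to $\gamma\phi$ and $v$ is $(s_0+b_0,s_1+b_1)$ modulo $c\,\mm^{j+1}$. The formula follows.
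\end{proof}

A \emph{transition over $R$} is a compatible system of transitions over the rings $R/(t^p)$.

\begin{lemma}\label{zeros}
The curve $Y$ has a maximal reducible deformation if and only if, for some transition $\phi$ over $R$ lifting $\bar\phi$, the series $\kappa_\phi$ has $n$ distinct zeros in $H^0(L^*)\otimes tR$.
\end{lemma}

\begin{proof}
The condition is necessary by proposition \ref{lift} and lemma \ref{degzero},~2. Conversely, the product of the $n$ divisors of degree $1$ defines an $R$-deformation of $Y$. It contains $n$ distinct closed subschemes which are smooth over $R$, with special fiber $C$. Comparing degrees for an ample line bundle, we see that their general fibers are all the components of the general fiber, each with multiplicity $1$. That fiber is Cohen--Macaulay, hence reduced, and lemma \ref{nodal} applies.
\end{proof}

\subsection{Smoothable quotients}

\begin{theorem}\label{quot}
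If $Y$ has a maximal reducible deformation, then $\kh_Y$ has a smoothable quotient of dimension $n$. The converse holds if $\Psi_j$ is injective for all $j<n$.
\end{theorem}

\begin{proof}
The $n$ zeros of lemma \ref{zeros} give a homomorphism $R[[x]]/(\kappa_\phi)\to R^n$. Its image $\kb$ is free of rank $n$, since the zeros are distinct. So $\kb/t\kb$ is a smoothable quotient of $\kh$, and hence of $\kh_Y$.

Conversely, let $B=\kb/t\kb$ be such a quotient, with maximal ideal $\mm_B$. Lift the images of the $x_i$ to $\kb$. They generate $\kb$ over $R$, and define an element $v\in H^0(L^*)\otimes\kb$. We construct $\phi$ modulo $t^p$, by induction on $p$, so that $\kappa_\phi(v)=0$ over $\kb/t^p\kb$. For $p=1$ we take $\bar\phi$.

Given $\phi$ modulo $t^p$, lift it modulo $t^{p+1}$ and work over $A=\kb/t^{p+1}\kb$. Then $\kappa_\phi(v)=t^pe$, with $e\in H^1(L^*)\otimes B$. Suppose that $e\in H^1(L^*)\otimes\mm_B^j$ with $j<n$. As $\Psi_j$ is injective, there is an $a$ with $e\equiv-[av^j]$ modulo $\mm_B^{j+1}$. Lemma \ref{pert} with $c=t^p$ gives another lifting, for which $e\in H^1(L^*)\otimes\mm_B^{j+1}$. Since $\mm_B^n=0$, we reach $e=0$.

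The images of $v$ under the $n$ homomorphisms $\kb\to R$ are distinct zeros of $\kappa_\phi$. We conclude by lemma \ref{zeros}.
\end{proof}

The curve $\spec(\kb)$ plays the role of the star of a fragmented deformation, but it need not be planar.

\subsection{The range of the criterion}

\begin{theorem}\label{range}
{\bf 1 --} Suppose that $h\leq1$, or that $h=2$ and $\Psi_1$ is injective, or that $d\geq g-1$. Then $Y$ has a maximal reducible deformation if and only if $\dim_\C\kh_Y\geq n$.

{\bf 2 --} Fix $C$ and $L$ with $h\geq3$ and $d\leq g-2$. For infinitely many $n$ there is a curve $Y$, with these $C$, $L$ and $n$, which has no maximal reducible deformation although $\kh_Y$ has a smoothable quotient of dimension $n$.
\end{theorem}

\begin{proof}
{\bf 1 --} Necessity follows from theorem \ref{quot}. Suppose that $\dim_\C\kh_Y\geq n$.

If $h\leq1$, all the $\Psi_j$ are injective. If $h=2$, let $M\subset L^*$ be the line bundle generated by the global sections. The kernel of $S^jH^0(L^*)\otimes\ko_C\to L^{-j}$ is $(M^{-1})^{\oplus j}$, so $\ker\Psi_j\simeq(\ker\Psi_1)^{\oplus j}$. In the first two cases, therefore, all the $\Psi_j$ are injective. The algebra $\kh_Y$ has a quotient of dimension $n$. It has at most two generators, so it is smoothable \cite{Fo}, and theorem \ref{quot} applies.

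Now let $d\geq g-1$, so that $h\geq h^1(L^*)$. If $\kh$ has positive Krull dimension, then $\kappa_{\bar\phi}$ has a nonzero zero $v(t)\in H^0(L^*)\otimes tR$. We apply lemma \ref{zeros} to $v(t),v(t^2),\ldots,v(t^n)$. Otherwise $h=h^1(L^*)$, and $\kappa_{\bar\phi}$ is a finite flat morphism of smooth formal germs, of degree $\dim_\C\kh\geq n$. It is generically \'etale. Choose an arc $w\in W_{-1}\otimes tR$ not contained in its discriminant. After a base change the equation $\kappa_{\bar\phi}(v)=w$ has at least $n$ distinct solutions. For $\gamma:z\mapsto z-w$ we have $\kappa_{\gamma\bar\phi}=\kappa_{\bar\phi}-w$, and lemma \ref{zeros} applies again.

{\bf 2 --} We have $d>0$ and $g\geq2$. Let $k\geq2$ and $n=\binom{k+2}3$. Let $X_k=Y(\mathrm{id};z^k,z^k)$ be the $k$-fold zero section of $L^*$. Since $\kappa_{\mathrm{id}}=0$, the algebra $\kh_Y$ has $\C[x_1,x_2,x_3]/(x)^k$ as a quotient whenever $C_k\simeq X_k$. This quotient has dimension $n$, and it is smoothable because its ideal is monomial (cf.\ \cite{CEVV}). We show by counting parameters that, for large $k$, some such $Y$ has no maximal reducible deformation.

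For $k\leq j<n$, consider the continuous derivations of $\kr_0(U,\C)$ with values in $\langle z^j\rangle$. Modulo those with values in $\langle z^{j+1}\rangle$, they are the sections on $U$ of $\ke_j=(T_C\oplus L^*)\otimes L^j$. We have $h^0(\ke_j)=0$ and $h^1(\ke_j)=4g-4+(2j-1)d$. Choose derivations lifting a basis of each $H^1(\ke_j)$, and let $\Theta$ be their span. Then
\[\dim\Theta=4(n-k)(g-1)+d\big((n-1)^2-(k-1)^2\big).\]
The curves $Y_\theta=Y(\exp\theta;z^n,z^n)$, for $\theta\in\Theta$, form an algebraic family, and all contain $X_k$.

If an isomorphism $Y_\theta\simeq Y_{\theta'}$ is the identity on $X_k$, then $\theta=\theta'$ and the isomorphism is the identity. Indeed, suppose that this is known modulo $z^j$. Modulo $z^{j+1}$ the isomorphism is $\mathrm{id}+\xi_i$ on $U_i$, with $\xi_i\in H^0(U_i,\ke_j)$. Up to sign, $\xi_0-\xi_1$ is the image of $\theta-\theta'$ in $H^0(U,\ke_j)$. So $\theta$ and $\theta'$ have the same component in $H^1(\ke_j)$, and $\xi_0=\xi_1\in H^0(\ke_j)=0$.

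It follows that each fiber of $\Theta\to\mathfrak M$ maps injectively to $\Aut(X_k)$. The tangent sheaf of $X_k$ has a filtration with quotients $T_C\otimes L^j$ ($0\leq j<k$) and $L^j$ ($0\leq j<k-1$). So these fibers have dimension at most $1$.

In a maximal reducible deformation, the components of the general fiber have genus $g$ and meet pairwise in $d$ points \cite[3.2.4]{Dr2}. The closure in $\mathfrak M$ of the locus of these nodal curves has dimension $3n(g-1)+dn(n-1)$. But
\[\dim\Theta-1-3n(g-1)-dn(n-1)=n(g-1-d)+O(k^2),\]
which is positive for large $k$, since $n>k^3/6$. So some $Y_\theta$ lies outside this closure.
\end{proof}

\begin{corollary}
If $C$ is a general curve of genus $g\leq11$, then \eqref{crit} holds for every primitive multiple curve supported on $C$. On every curve $C$ of genus $g\geq12$ it fails for some $Y$.
\end{corollary}

\begin{proof}
On a general curve all the Petri maps are injective \cite{Gi}, so $h\cdot h^1(L^*)\leq g$. If $h\geq3$ and $d\leq g-2$, then $h^1(L^*)\geq4$, and so $g\geq12$. Conversely, by the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH}, every curve of genus $g\geq12$ has a line bundle of degree $g-2$ with at least three sections.
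\end{proof}

\subsection{Realization of Artin algebras}

\begin{theorem}\label{univ}
Let $B$ be a local $\C$-algebra of finite dimension $n\geq2$. There is a primitive multiple curve $Y$ of multiplicity $n$, with $\kh_Y\simeq B$, which has a maximal reducible deformation if and only if $B$ is smoothable.
\end{theorem}

\begin{proof}
Write $B=\C[[x_1,\ldots,x_h]]/I$, with $I=(f_1,\ldots,f_s)\subset(x)^2$. If $h=1$, we take $Y=C\times\spec(B)$ for any $C$. Suppose that $h\geq2$. We first construct $C$ and $L$ such that $h^0(L^*)=h$, $h^1(L^*)\geq s$, and $\Psi_j$ is injective for $j\leq n$.

Let $\Gamma\subset\PP^{h-1}$ be a smooth complete intersection of $h-2$ hypersurfaces of degree $n+1$, and let $M=\ko_\Gamma(1)$. Then $h^0(M)=h$, and $S^jH^0(M)\to H^0(M^j)$ is injective for $j\leq n$. Let $\pi:C\to\Gamma$ be a smooth cyclic cover of degree $s+1$ with $\pi_*\ko_C=\bigoplus_{i=0}^sN^{-i}$, where $N$ is very ample and $\deg N>\deg M+1$. Fix $p\in\Gamma$. Then $h^0(\pi^*M)=h$ and $h^0(\pi^*(M(p)))\leq h+1$. Put $b=h^1(\pi^*(M(p)))$. By Riemann--Roch, $h^1(\pi^*M)\geq b+s$.

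Let $D$ be a sum of $b$ general points of $C$, and put $L^*=(\pi^*M)(D)$. General points impose independent conditions on sections, so
\[h^1(L^*)=h^1(\pi^*M)-b\geq s,\qquad h^0(L^*)=h,\qquad H^0\big(\omega_C\otimes L(-\pi^*p)\big)=0 .\]
By the last equality, $H^0(\omega_C\otimes L)$ injects into the fiber at $p$ of the vector bundle $\pi_*(\omega_C\otimes L)$. So a basis of this space is linearly independent over the function field of $\Gamma$. Since $H^0(L^*)=H^0(M)$, it follows that $\Psi_j$ is injective for $j\leq n$.

Start from the identity transition, for which $\kappa=0$. Apply lemma \ref{pert} over $\C[x]/(x)^{n+1}$, with $c=1$ and $j=2,\ldots,n$ in turn. We obtain a transition $\bar\phi$ over $\C$ such that
\[\kappa_{\bar\phi}\equiv(f_1,\ldots,f_s,0,\ldots,0)\pmod{(x)^{n+1}}.\]
Since $\dim_\C B=n$, we have $(x)^{n+1}\subset(x)I$. So $\kh=B$ by Nakayama's lemma. For $Y=Y(\bar\phi;z^n,z^n)$ we get $\kh_Y=B$. The only quotient of $B$ of dimension $n$ is $B$ itself, and theorem \ref{quot} gives the result.
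\end{proof}

For example, a general algebra with Hilbert function $(1,4,3)$ is not smoothable \cite{IE,CEVV}. So \eqref{crit} already fails for some curves of multiplicity $8$.

\end{document}
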